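\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\gr}{\operatorname{gr}}
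\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{Generalized Whittaker Models Without Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Kostant, Goodman--Wallach and Matumoto determined the algebraic and the global Whittaker functionals on a Harish-Chandra module for a minimal parabolic subgroup. We study the same problem for other parabolic subgroups, in the range where the multiplicities are finite. For characters in general position we express the number of algebraic functionals in terms of the associated cycle. For an abelian nilradical we solve the global problem. For suitably normalized characters every algebraic functional is global, and the space of functionals is a sum over the classes of idempotents in a Euclidean Jordan algebra. The expected existence criterion holds if this algebra has no factor of real symmetric matrices of size at least two. It fails for the symplectic groups.
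\end{abstract}

\section{Introduction.}

Let $\phi$ be an eigenfunction of the Laplacian on the upper half plane, with eigenvalue $\frac14-\nu^2$, such that $\phi(z+1)=\phi(z)$. If $n\neq0$ then the $n$-th Fourier coefficient of $\phi$ is a linear combination of
\[
\sqrt y\,K_\nu(2\pi|n|y)\qquad\text{and}\qquad\sqrt y\,I_\nu(2\pi|n|y).
\]
Only the first function occurs in a Maass form. The second, which grows exponentially, is needed for the resolvent kernel and for weak Maass forms. Together they correspond to a basis of the space of all Whittaker functionals on the $SO(2)$-finite vectors of a principal series representation of $SL(2,\R)$.

On the Siegel upper half plane the Fourier coefficient attached to a nonsingular symmetric matrix $T$ is a function of a positive definite matrix $Y$. It again satisfies a system of differential equations. But the radial form of this system has singularities inside the cone, where two eigenvalues of $TY$ coincide. It is then no longer clear how many solutions are regular everywhere, or whether there are any.

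The general problem is as follows. Let $G$ be a connected semisimple Lie group with finite center, $K$ a maximal compact subgroup and $P=LN$ a parabolic subgroup. Let $\psi$ be a character of $\fn=Lie(N)_\C$ which is admissible in the sense of Lynch [Ly]. Thus $\psi$ is given by an element of the Richardson orbit, $\cO$, of $P$. If $V$ is a Harish-Chandra module then we set
\[
Wh_\psi(V)=\{\lambda\in V^*\mid\lambda(Xv)=\psi(X)\lambda(v),\ X\in\fn,\ v\in V\},
\]
with $V^*$ the full algebraic dual. We call $\lambda$ \emph{global} if $\lambda(v)=Tv(1)$ for a $(\fg,K)$-homomorphism $T$ of $V$ into
\[
C^\infty(N\backslash G;\psi)=\{\phi\in C^\infty(G)\mid\phi(\exp(X)g)=e^{\psi(X)}\phi(g),\ X\in Lie(N)\}.
\]
No growth condition is imposed. The functions $Tv$ are real analytic, so $\lambda$ determines $T$. We write $Wh^G_\psi(V)$ for the space of global functionals.

If $P$ is minimal then these spaces are understood, by the work of Kostant [Ko], Lynch [Ly], Goodman and Wallach [GoW] and Matumoto [M2]. The two spaces are equal. For irreducible $V$ they are nonzero exactly when the variety of $\Ann V$ is $\overline\cO$, and their dimension is then the Bernstein degree of $V$. For general $P$, Matumoto [M1] proved that if $Wh_\psi(V)\neq0$ then the variety of $\Ann V$ contains $\cO$. He also raised the problem of extending the rest of the theory (see the introductions to [M2] and [M3]). That is, for which $V$ are these spaces nonzero and finite dimensional, and what is their dimension?

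As far as we know, the answer has been found only for special modules, such as highest weight modules (Yamashita [Y]), and by direct calculation in small rank (for example Miyazaki [Mi] and Hiroe [H]). Gourevitch and Sahi [GS1] settled the existence of algebraic functionals for degenerate characters of a maximal unipotent subgroup of a quasi-split group. Most other work, including [M3] and [GW], is mainly concerned with the smaller space of functionals that are continuous on the smooth vectors. For that theory we refer to the survey [GS2].

We will now describe our results. Assume that the variety of $\Ann V$ is contained in $\overline\cO$. Let $\fg=\fk\oplus\fs$ be the complexified Cartan decomposition. If $Y$ is a $K_\C$-orbit in $\cO\cap\fs$ then let $m_Y(V)$ be the multiplicity of $\gr V$ along $Y$. In section 3 we show that for $\psi$ in a dense Zariski open set, independent of $V$,
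\[
\dim Wh_\psi(V)=\sum_Yd_Y\,m_Y(V).
\]
Here $d_Y$ is the number of points of $Y$ that restrict to $\psi$ on $\fn$. If $P$ is the Jacobson--Morozov parabolic subgroup of an even nilpotent element then every $d_Y$ is positive. This extends Kostant's formula. It also implies that $Wh^G_\psi(V)$ is finite dimensional for every admissible $\psi$.

Our main theorem, in section 7, determines $Wh^G_\psi(V)$ whenever $N$ is abelian and $\psi$ is a generic unitary character. The stabilizer of $\psi$ need not be compact. After conjugating $\psi$ into a standard position we attach to it a Euclidean Jordan algebra $J_\R$. We prove that $Wh^G_\psi(V)=Wh_\psi(V)$, and that this space has one summand for each connected component of the set of idempotents of $J_\R$. Each component determines an orbit $Y$, and its summand has dimension $m_Y(V)$ if the component is simply connected. For example, let $G$ be $SU(r,r)$, $SO^*(4r)$ or the Hermitian form of $E_7$ ($r=3$), and let $\psi$ have signature $(p,q)$. Then there are $r+1$ orbits $Y_k$ and
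\[
\dim Wh^G_\psi(V)=\sum_{k=0}^r\bigl(1+\min(k,r-k,p,q)\bigr)\,m_{Y_k}(V).
\]

Real Grassmannians are not simply connected, and this is a true obstruction. In section 8 we give irreducible unitary representations of symplectic groups whose annihilators have variety $\overline\cO$, but which have no global Whittaker model for a definite character. So the existence criterion of the minimal case does not hold in general. For nonabelian $N$ we obtain only an upper bound for $\dim Wh^G_\psi(V)$.

The convergence theorem of section 5 applies to all Harish-Chandra modules. Its proof uses a variant of the element $Q$ of the enveloping algebra introduced by Gomez and Wallach [GW]. We show that $Q$ acts on formal Whittaker functions as an Euler vector field on a convex domain. The completed Rees modules of section 6 are those used by Losev [Lo]. The idea that a Lagrangian intersection should give a de Rham complex comes from deformation quantization (see Gunningham and Safronov [GuS]).

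\section{Admissible characters and the Rees module.}

Let $G$ and $K$ be as above and let $\theta$ be the Cartan involution. Lie algebras are complexified, and a subscript $\R$ indicates real points. We identify $\fg$ with $\fg^*$ by the Killing form $(\ ,\ )$ and we set $G_\C=\operatorname{Int}(\fg)$.

Fix $h\in\fs_\R$ such that the eigenvalues of $\ad h$ are even integers, and let $\fg_j$ be the eigenspaces. Set $\fl=\fg_0$, $\fn=\bigoplus_{j>0}\fg_j$, $\fp=\fl\oplus\fn$, $\bar\fn=\theta\fn$, $\bar\fp=\theta\fp$ and $d=\dim\fn$. Let $L$ be the centralizer of $h$ in $G$, and let $L_\C,N_\C$ be the connected subgroups of $G_\C$ corresponding to $\fl,\fn$. We assume that
\[
\Omega=\{y\in\fg_{-2}\mid[\bar\fp,y]=\bar\fn\}
\]
is nonempty. It is then the open $L_\C$-orbit in $\fg_{-2}$. If $y\in\Omega$ then $\ad y$ is injective on $\fn$ and $\cO=G_\C\,y$ has dimension $2d$. The admissible characters are the $\psi_y(X)=(y,X)$ with $y\in\Omega$.

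\begin{lemma}\label{lem:slice}
If $y\in\Omega$ then $\overline\cO\cap(y+\fp)=N_\C\,y$, and the intersection is transversal. The set $F_y=\{\xi\in\fl\mid y+\xi\in\overline\cO\}$ is a cone of nilpotent elements.
\end{lemma}

\begin{proof}
The action $x\mapsto t^2\Ad(t^h)x$ of $\C^\times$ preserves the intersection and contracts it to $y$. So $F_y$ is a cone, and every component of the intersection contains $y$. Since $[\fg,y]+\fp=\fg$, the intersection is transversal and of dimension $d$ at $y$. It is therefore irreducible, and it contains the closed $d$-dimensional orbit $N_\C\,y$. Finally, if $y+\xi\in\bar\fp$ is nilpotent then so is $\xi$.
\end{proof}

We write $\Lambda_y=N_\C\,y$. Let $\mathcal H(\cO)$ be the category of $(\fg,K)$-modules of finite length such that the zero set of $\gr\Ann V$ is contained in $\overline\cO$. For $V\in\mathcal H(\cO)$ choose a finite dimensional $K$-invariant generating subspace $V_0$, and set $V_k=U_k(\fg)V_0$. Then $\gr V$ is a finitely generated $K_\C$-equivariant $S(\fg)$-module supported in $\overline\cO\cap\fs$.

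By [KR], $\cO\cap\fs$ is a finite union of $K_\C$-orbits $Y$, each of dimension $d$ and open in $\overline\cO\cap\fs$. Near $Y$, the powers of the ideal of $Y$ give a finite filtration of $\gr V$ whose quotients are vector bundles on $Y$. The sum of their ranks is $m_Y(V)$. It is additive in $V$. If $V$ is irreducible then some $m_Y(V)$ is nonzero exactly when the variety of $\Ann V$ is $\overline\cO$ ([V], Theorem 8.4).

We will use the Rees algebra $\bU=\bigoplus\hbar^kU_k(\fg)$ and the Rees module $\bV=\bigoplus\hbar^kV_k$. Thus $\bV/\hbar\bV=\gr V$. If $\psi=\psi_y$ then we set
\[
V_\psi=V\Big/\sum_{X\in\fn}(X-\psi(X))V,\qquad
\bV_\psi=\bV\Big/\sum_{X\in\fn}(\hbar X-\psi(X))\bV .
\]
So $Wh_\psi(V)=(V_\psi)^*$. If $\tau$ is an irreducible representation of a reductive group $M$ and $A$ is an $M$-module then we write $A^\tau=\Hom_M(\tau,A)$.

\begin{proposition}\label{prop:rees}
Let $y\in\Omega$, $\psi=\psi_y$ and $V\in\mathcal H(\cO)$. Let $M\subset K_\C$ be a reductive subgroup fixing $h$ and $y$. Assume that $0\in\overline{M\xi}$ for all $\xi\in F_y\cap\fs$. Then the quotient of $\bV_\psi^\tau$ by its $\hbar$-power torsion is a free $\C[\hbar]$-module of finite rank. This rank equals $\dim V_{t\psi}^\tau$ for every $t\in\C^\times$.
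\end{proposition}

\begin{proof}
For the moment let $t$ be a variable. Let $\mathcal V$ be the image of $V[t]$ in
\[
V[t^{\pm1}]\Big/\sum_X(X-t\psi(X))V[t^{\pm1}].
\]
If we put $t=\hbar^{-1}$ then this quotient is $\bV_\psi[\hbar^{-1}]$. We filter $V[t]$ and $\mathcal V$ by giving $t$ degree $1$.

Let $u\in\Ann V\cap U_m(\fg)$ have weight $2j\geq0$ under $\ad h$, and let $p\in S^m(\fg)$ be its symbol. Write $u$ as an element of $U(\fn)U(\bar\fp)$ and replace each $X\in\fn$ by $t\psi(X)$. Only monomials in $\fg_2$ survive. So the result is $\sum_at^au_a$, with $u_a\in U_{m-a}(\bar\fp)$ of weight $2j-2a$. This forces $a\geq j$. Hence $w=\sum_at^{a-j}u_a$ has degree at most $m-j$, and $wV[t]$ maps to zero in $\mathcal V$. At $t=0$ the symbol of $w$ of degree $m-j$ is the polynomial $\xi\mapsto p(y+\xi)$ on $\fl$.

Let $T$ be the quotient of $(\gr V)[t]$ by the ideal generated by these symbols and the $X-t\psi(X)$. Then $\gr\mathcal V$ is an $M$-equivariant quotient of the graded $\C[t]$-module $T$. A point $\xi$ in the support of $T/tT$ lies in $\fs\cap\fp=\fs\cap\fl$. It satisfies $p(y+\xi)=0$ for all $p\in\gr\Ann V$, since polynomials of negative weight vanish on $y+\fl$. So $\xi\in F_y\cap\fs$.

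By hypothesis, the $M$-invariant homogeneous polynomials of positive degree therefore act nilpotently on $T/tT$. Since $(T/tT)^\tau$ is finitely generated over $S(\fg)^M$, it is finite dimensional. Hence $\gr\mathcal V^\tau$ is finitely generated over $\C[t]$. Choose $v_i\in\mathcal V^\tau_{k_i}$ whose symbols generate it. The image of $\bV^\tau$ in $\bV_\psi^\tau[\hbar^{-1}]$ is $\sum_k\hbar^k\mathcal V_k^\tau$, and this is generated over $\C[\hbar]$ by the $\hbar^{k_i}v_i$.

Now set $\nabla=\hbar\frac{d}{d\hbar}-\frac12h$. If $X\in\fg_{2j}$ then $[\nabla,\hbar X-\psi(X)]=(1-j)(\hbar X-\psi(X))$. So $\nabla$ defines a connection on the finitely generated $\C[\hbar^{\pm1}]$-module $\bV_\psi^\tau[\hbar^{-1}]$, which is therefore free. Its fiber at $\hbar=1/t$ is $V_{t\psi}^\tau$.
\end{proof}

The next lemma is a combination of known results. It shows that nothing of finite multiplicity is lost by working in $\mathcal H(\cO)$.

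\begin{lemma}\label{lem:nec}
Let $V$ be an irreducible $(\fg,K)$-module and $\psi$ an admissible character. If $Wh_\psi(V)$ or $Wh^G_\psi(V)$ is nonzero and finite dimensional then the variety of $\Ann V$ is $\overline\cO$.
\end{lemma}

\begin{proof}
The variety contains $\cO$ by [M1], and it is irreducible by [J]. Let $E$ be the space in question and let $\mathcal Q=U(\fg)\otimes_{U(\fn)}\C_{-\psi}$. The algebra $W=\operatorname{End}_\fg(\mathcal Q)^{op}$ acts on $E$; on global functionals it acts by left differentiation. For the Kazhdan filtration one has $\gr\mathcal Q\cong\C[N_\C]\otimes\gr W$ ([Ly], [GG], [BG]). So $U(\fg)E\subset V^*$, which is a quotient of $\mathcal Q\otimes_WE$, has Gelfand--Kirillov dimension at most $d$. By the Gabber--Joseph inequality ([KL], Theorem 9.11), the variety of its annihilator has dimension at most $2d$. Since $V$ is irreducible, this annihilator is the transpose of $\Ann V$.
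\end{proof}

\section{Characters in general position.}

\begin{lemma}\label{lem:gen}
There are a dense Zariski open subset $\Omega^o\subset\Omega$ and integers $d_Y\geq0$ with the following property. If $y\in\Omega^o$ then $F_y\cap\fs=\{0\}$, and $\Lambda_y$ meets each $Y$ transversally in $\cO$, in exactly $d_Y$ points. If $h$ and an element of $\Omega$ belong to an $\mathfrak{sl}_2$-triple with neutral element $h$, then all $d_Y$ are positive.
\end{lemma}

\begin{proof}
Fix $y\in\Omega$. Let $\cO'$ be a nonzero nilpotent $L_\C$-orbit in $\fl$ and set $F'=F_y\cap\cO'$. By [Lu], Proposition 1.2,
\[
\dim\cO\cap(\cO'+\bar\fn)\leq d+\tfrac12\dim\cO'.
\]
Let $\mathfrak c$ be a complement in $\bar\fp$ to the centralizer of $y$, so that $\dim\mathfrak c=d$. The map $(A,\xi)\mapsto\exp(\ad A)(y+\xi)$ from $\mathfrak c\times\fl$ to $\bar\fp$ is locally biholomorphic at $(0,0)$. It takes $\mathfrak c\times F'$ into $\cO\cap(\cO'+\bar\fn)$. Since $F'$ is a cone, it follows that $\dim F'\leq\frac12\dim\cO'$.

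We also have $\dim\cO'\cap\fs\leq\frac12\dim\cO'$ by [KR]. Kleiman's transversality theorem [Kl] now implies that $lF'\cap\fs$ is finite for general $l\in L_\C$. Being invariant under $\C^\times$, it is empty. There are finitely many $\cO'$ and $F_{ly}=lF_y$, so the first condition holds on a dense open set.

By the same theorem, for general $g\in G_\C$ the variety $g\Lambda_y$ meets $Y$ transversally in a fixed number, $d_Y$, of points. This property of $g$ depends only on $K_\C gN_\C$. Since $\fk+\fp=\fg$, the set $K_\C L_\C N_\C$ is dense. So the property holds for general $g\in L_\C$, and then $g\Lambda_y=\Lambda_{gy}$.

For the last assertion it is enough to find one $g$ such that $g\Lambda_y$ meets $Y$ transversally at some point, since this persists for nearby $g$. Let $z\in Y$. By [KR], $z$ lies in a $\theta$-stable copy of $\mathfrak{sl}_2$ on which $\theta$ is the negative transpose. Let $e',h',f'$ be its standard basis. A nonzero symmetric nilpotent matrix has the form $z=\exp(a\ad e')(bf')$ with $ab\neq0$. Since $bf'\in\cO$, there is $g$ with $gh=h'$ and $gy=bf'$. Then $z\in g\Lambda_y$.

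The space $\fk+g\fn$ contains all eigenspaces of $\ad h'$ with nonzero eigenvalue. The centralizer of $z$ is $\fg^z=\exp(a\ad e')\fg^{f'}$. If $v\in\fg^{f'}$ has weight $-2m$ then the component of weight zero of $\exp(a\ad e')v$ is $a^m(\ad e')^mv/m!$. These vectors span the zero weight space. Thus $\fk+g\fn+\fg^z=\fg$, that is, $[\fk,z]+[g\fn,z]=[\fg,z]$.
\end{proof}

\begin{theorem}\label{thm:gen}
Let $V\in\mathcal H(\cO)$. If $y\in\Omega^o$ then
\[
\dim Wh_{\psi_y}(V)=\sum_Yd_Y\,m_Y(V).
\]
In particular, $Wh_{\psi_y}$ is exact on $\mathcal H(\cO)$. For every $y\in\Omega$ the same sum is an upper bound for $\dim Wh^G_{\psi_y}(V)$.
\end{theorem}

\begin{proof}
Let $y\in\Omega^o$ and $\psi=\psi_y$. Let $C=\bigwedge\fn\otimes\bV$ be the Chevalley--Eilenberg complex formed with the operators $\hbar X-\psi(X)$ and the bracket $\hbar[\ ,\ ]$. Then $H_0(C)=\bV_\psi$, and $C/\hbar C$ is the Koszul complex of the functions $X-\psi(X)$ on $\gr V$.

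By Lemma \ref{lem:slice}, the homology of $C/\hbar C$ is supported on the finite sets $Y\cap\Lambda_y$. At each of their points the functions $X-\psi(X)$ give local coordinates on $Y$, by transversality. Using the filtration of $\gr V$ by vector bundles, we find that $H_1(C/\hbar C)=0$ and that $H_0(C/\hbar C)$ has dimension $\sum d_Ym_Y(V)$. The first fact implies that $\bV_\psi$ has no $\hbar$-torsion. The formula now follows from Proposition \ref{prop:rees} with $M=\{1\}$. A left exact functor whose dimension is finite and additive is exact.

Left translation by $L$ shows that $\dim Wh^G_{\psi_y}(V)$ is constant on $\Ad(L)y$. This orbit is Zariski dense in $\Omega$, so it meets $\Omega^o$.
\end{proof}

\section{A class of Jordan algebras.}\label{sec:jordan}

From now on $\ad h$ has only the eigenvalues $-2,0,2$. Every parabolic subgroup with abelian nilradical arises in this way, and $\Omega$ is automatically nonempty. The generic unitary characters are the $\psi_{if}$ with $f\in\Omega\cap\fg_\R$.

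Such an $f$ belongs to a real $\mathfrak{sl}_2$-triple $e,h_1,f$ with $e\in\fn$ and $h_1\in\fl$. The element $h-h_1$ centralizes the triple and has integral eigenvalues. By [Mo] there is a Cartan involution that takes $e$ to $-f$ and $h$ to $-h$. Two Cartan involutions that negate $h$ are conjugate under $L$. So after replacing $f$ by an $L$-conjugate we may, and will, assume that
\[
\theta e=-f.
\]
This replacement does not change $\dim Wh^G_\psi(V)$. We take $\psi=\psi_{tf}$ with any $t\in\C^\times$.

Under the triple, $\fg$ is a sum of $\ad h$-invariant irreducible modules. Since $\ad f$ is injective on $\fn$ and maps $\fl$ onto $\bar\fn$, their $h$-weights are $(2,0,-2)$, $(0)$, $(2,0)$ or $(0,-2)$. The modules of the first two kinds make up a $\theta$-stable reductive subalgebra $\fg'=\bar\fn'\oplus\fl'\oplus\fn'$. Its three summands are the $-2,0,2$ eigenspaces of $\ad h_1$. Let $\fu$ be the $-1$ eigenspace of $\ad h_1$ in $\fl$. Denoting centralizers by superscripts, we have
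\[
\fl=\fu\oplus\fl'\oplus\theta\fu,\qquad\fl^f=\fu\oplus(\fl')^f,\qquad\fl'=(\fl')^f\oplus[\fn',f],
\]
and $[\fn,f]=\fu\oplus[\fn',f]$. In the most important case $h=h_1$, and then $\fu=0$ and $\fg'=\fg$.

Let $\omega=\Ad\exp\frac\pi2(e-f)$. On $\fg'$ it is an involution commuting with $\theta$. It equals $1$ on $(\fl')^f$, $-1$ on $[\fn',f]$ and $\frac12(\ad f)^2$ on $\fn'$. The involution $\sigma=\theta\omega$ of $\fg'$ fixes the triple. As is well known, $\fn'$ is a Jordan algebra with unit $e$ under
\[
a\circ b=[B_a,b],\qquad B_a=\tfrac12[a,f].
\]
We set
\[
J=(\fn')^\sigma=\{a\in\fn\mid[a,f]\in\fs\},\qquad\fq=[J,f],\qquad\fm=\fk\cap\fl^f.
\]
Then $(\fl')^\sigma=\fm\oplus\fq$ is a reductive symmetric pair. Let $M$ be the connected subgroup of $K_\C$ with Lie algebra $\fm$. It is reductive and it fixes $h$, $e$ and $f$.

The form $(a|b)=(f,a\circ b)=2(B_a,B_b)$ is associative, and it is positive definite on $J_\R$. So $J_\R$ is a Euclidean Jordan algebra. We use [FK] for the standard facts about such algebras. In particular, multiplication by $a$ commutes with multiplication by $a^k$. Since $[\fn',\bar\fn']$ acts faithfully on $\fn'$, this gives $[B_a,B_{a^k}]=0$.

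If $u\in J$ then $\exp(\ad u)f=f+[u,f]-u^2$. By Lemma \ref{lem:slice} we therefore have
\begin{equation}\label{eq:Z}
Z:=\Lambda_f\cap\fs\cong\{u\in J\mid u^2=-e\},\qquad F_f\cap\fs\subset\fq.
\end{equation}
Writing $u=i(2c-e)$ identifies $Z$ with the variety of idempotents $c$ of $J$. A nilpotent element of $\fq$ has $0$ in the closure of its $M$-orbit [KR]. So Proposition \ref{prop:rees} applies to $y=f$ and $M$.

\begin{lemma}\label{lem:Z}
\begin{description}
\item[i)] $Z$ is a finite union of closed $M$-orbits. If $z\in Z$ then $T_z\Lambda_f\cap\fs=[\fm,z]$.
\item[ii)] These orbits are simply connected if $J_\R$ has no simple ideal isomorphic to $Sym_r(\R)$ with $r\geq2$.
\item[iii)] Every $K_\C$-orbit $Y$ in $\cO\cap\fs$ meets $Z$.
\end{description}
\end{lemma}

\begin{proof}
In the coordinate $u$, the space $T_z\Lambda_f\cap\fs$ is
\[
\{a\in J\mid u\circ a=0\}=\{a\in J\mid c\circ a=\tfrac12a\}.
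\]
For such $a$ the element $[B_a,B_c]\in\fm$ takes $c$ to $a\circ c-c\circ(a\circ c)=\frac14a$. So the $M$-orbits are open in $Z$. This proves i).

A closed $M$-orbit in $\fq$ meets a Cartan subspace [KR]. We may take this subspace to correspond to the span of a Jordan frame of $J_\R$, and the idempotents in that span are real. The complex orbit of a real vector retracts onto its orbit under the compact form of $M$. The latter orbit is a component of the set of idempotents of $J_\R$. By the classification of simple Euclidean Jordan algebras, such a component is a product of spaces from the following list:

1. a point;

2. a complex or quaternionic Grassmannian, or the Cayley plane;

3. a sphere $S^{m-2}$, for the Lorentz algebra of dimension $m\geq4$;

4. a real Grassmannian, for $Sym_r(\R)$ with $r\geq2$.

\noindent Only the last of these can fail to be simply connected.

By [Se], $Y$ contains $e'+f'+ih'$ for a real triple with $\theta e'=-f'$ and $e'\in\cO$. The elements $h'$ and $h_1$ of $\fs_\R$ are conjugate under $G_\C$, hence under $K$. So we may assume that $h'=h_1$, and then $e'\in\fn'_\R$. We may also assume that $(e',f)$ is maximal on the orbit of $e'$ under the centralizer of $h_1$ in $K$. Then $[e',f]$ is orthogonal to $\fk\cap\fl'$, so $e'\in J_\R$. Hence $f'=-\omega e'$ and $[e,f']=[e',f]$. It follows that
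\[
2e=[[e',f'],e]=[[e,f'],e']=2\,e'\circ e'.
\]
Thus $e'=c_1-c_2$, where $c_1,c_2$ are orthogonal idempotents with sum $e$.

The triples $c_j,[c_j,f],-\theta c_j$ ($j=1,2$) commute with each other. Set $z_j^\pm=c_j-\theta c_j\pm i[c_j,f]$. Then $e'+f'+ih_1=z_1^+-z_2^-$. The element $\exp\frac\pi2(c_2+\theta c_2)$ of $K$ takes this to $z_1^++z_2^-$, which is the point of $Z$ with $u=ie'$.
\end{proof}

\section{The convergence of formal Whittaker functions.}

In this section $V$ is any $(\fg,K)$-module of finite length, and $\psi=\psi_{tf}$ is as in section \ref{sec:jordan}. The Lie algebra $\fl^f$ acts on $Wh_\psi(V)$. We will show that the $\fl^f$-finite functionals are global.

Let $E$ be a finite dimensional quotient of the $\fl^f$-module $V_\psi$ and let $\lambda:V\to E$ be the natural map. It is $M$-equivariant, since $M$ is connected. For $v\in V$ we define a formal power series in $a\in J$ by
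\[
\phi_v(a)=\sum_{k\geq0}\frac{\lambda(B_a^kv)}{k!}.
\]

Put $s(a)=\exp(\ad B_a)$ and $\delta=\det\bigl((1+s)(1+s^2)\bigr)$. Let $R$ be the algebra generated by $\delta^{-1}$ and the matrix coefficients of $s$. Its elements are real analytic on $J_\R$, since $s(a)$ has positive eigenvalues there. It contains the coefficients of $s^{-1}=\theta s\theta$. The spectrum of $R$ is the set where $\delta\neq0$ in the Zariski closure of $s(J)$ in $\operatorname{End}(\fg)$.

Let $\cF\subset\C[[J]]$ be the $R$-module generated by the components $\langle\varepsilon,\phi_v\rangle$ with $\varepsilon\in E^*$ and $v\in V$. The group $M$ acts rationally on $R$ and on $\cF$.

\begin{lemma}\label{lem:fg}
Each $M$-isotypic component of $\cF$ is finitely generated over $R^M$.
\end{lemma}

\begin{proof}
We filter $\cF$ by using the $V_k$. If $X\in\fn$ then $\phi_{Xv}=\psi(sX)\phi_v$. If $A\in\fl^f$ and $s^{-1}A=\sum r_iA_i$, with $r_i\in R$ and $A_i\in\fl$, then $\sum r_i\phi_{A_iv}=A\phi_v$. Hence $\gr\cF$ is an $M$-equivariant $R$-linear quotient of
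\[
T=(R\otimes E^*\otimes\gr V)/(\fn,\ s^{-1}\fl^f),
\]
which is a finitely generated $R\otimes S(\fg)$-module. Now $T^\tau$ is finitely generated over $(R\otimes S(\fg))^M$. So it is enough to show that the invariants which are homogeneous of positive degree in the second variable vanish on the support of $T$.

Let $(s,\xi)$ be in this support. Then $\xi$ is a nilpotent element of $\fl\cap\fs$ and $s\xi$ is orthogonal to $\fl^f$. The map $s$ is an automorphism of $\fg$ fixing $h$ and $h_1$. On $\fg'$ it satisfies $\sigma s=s\sigma$ and $\omega s=s^{-1}\omega$. (These are polynomial identities which hold on $s(J)$.)

Since $\xi\in\fs$ is orthogonal to $\fu$, it lies in $\fl'$. Then $s\xi\in[\fn',f]$, so $\omega s\xi=-s\xi$. As $\theta\xi=-\xi$, this says that $\sigma\xi=s^2\xi$. Hence $s^4\xi=\xi$. But $\delta\neq0$, so $s\xi=\xi$ and $\xi\in\fq$.

If $\xi\neq0$ then $\xi$ is the nilpositive element of a triple with neutral element in $\fm$ [KR]. Let $\gamma:\C^\times\to M$ correspond to a positive multiple of the neutral element. Since $s$ commutes with $\ad\xi$, it is a sum of vectors of nonnegative weight for $\gamma$ in $\operatorname{End}(\fg)$. So $\gamma(x)(s,\xi)$ tends to a point $(s',0)$ as $x\to0$, and $\delta(s')=\delta(s)$. The invariants in question vanish at $(s',0)$, hence at $(s,\xi)$.
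\end{proof}

Let $\exp a$ denote the exponential in the Jordan algebra, and let $D$ be the vector field $a\mapsto\exp a-e$ on $J$. Let $X_i$ be an orthonormal basis of $J$ for $(\ |\ )$. Following [GW] (with the factors in the other order, and with $J$ in place of $\fn$) we set
\[
Q=\sum_i(X_i-\psi(X_i))B_{X_i}.
\]

\begin{lemma}\label{lem:conv}
We have $\phi_{Qv}=tD\phi_v$. Each $\phi_v$ is the Taylor series at $0$ of a real analytic function on $J_\R$.
\end{lemma}

\begin{proof}
By the associativity of the form, $\psi(s(a)X_i)-\psi(X_i)=t(\exp a-e|X_i)$. So
\[
\phi_{Qv}(a)=t\sum_k\frac{\lambda(B_a^kB_{\exp a-e}\,v)}{k!}.
\]
Since $B_{\exp a-e}$ commutes with $B_a$, this is $tD\phi_v(a)$. For the same reason $Ds=s\ad B_{\exp a-e}$. As $\exp a=s(a)e$, it follows that $DR\subset R$. Thus $D\cF\subset\cF$. Also $D$ commutes with $M$.

Let $\Phi$ be a column vector whose entries generate an isotypic component of $\cF$ as in Lemma \ref{lem:fg}. Then $D\Phi=A\Phi$ for a matrix $A$ over $R$. It is enough to prove the second assertion for $\Phi$.

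Put $b=e-\exp(-a)$. Then $Db=\exp(-a)\circ(\exp a-e)=b$. So in the coordinate $b$ the field $D$ is the Euler field. The map $a\mapsto b$ is an analytic diffeomorphism of $J_\R$ onto $e-J_+$, where $J_+$ is the open positive cone. This is a convex open set containing $0$.

The homogeneous components in $b$ satisfy $k\Phi_k=\sum_{j\geq0}A_j\Phi_{k-j}$. Take supremum norms on a complex ball so small that $\sum\|A_j\|<\infty$. If $k>\sum\|A_j\|$ then $\|\Phi_k\|\leq\max_{i<k}\|\Phi_i\|$. So $\Phi$ converges in the interior of the ball. Finally, for $b\in e-J_+$ we solve the linear equation
\[
x\frac{d}{dx}\Phi(xb)=A(xb)\Phi(xb)
\]
from a small $x>0$ up to $x=1$. The solution depends analytically on $b$ and gives the required extension.
\end{proof}

\begin{theorem}\label{thm:conv}
Every $\fl^f$-finite element of $Wh_\psi(V)$ is global.
\end{theorem}

\begin{proof}
The Lie algebra $\fn\oplus\fu$ is the nilradical of a real parabolic subalgebra with Levi factor $\fl'$. Also $\fl'\cap\fs$ is the orthogonal sum of $(\fl')^f\cap\fs$ and $\fq$. By Mostow's decomposition [Mo], the map
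\[
(X,U,A,a,k)\mapsto g=\exp X\exp U\exp A\exp B_a\,k
\]
is therefore an analytic diffeomorphism of $\fn_\R\times\fu_\R\times((\fl')^f\cap\fs_\R)\times J_\R\times K$ onto $G$. Define an analytic function with values in $E$ by
\[
Tv(g)=e^{\psi(X)}e^Ue^A\phi_{kv}(a).
\]
It transforms on the left by $\psi$. Its Taylor series at $1$ in these coordinates shows that its derivative at $1$ by $u\in U(\fg)$ is $\lambda(uv)$. So for $W\in\fg$ the right derivative of $Tv$ by $W$ has the same Taylor series at $1$ as $T(Wv)$. Since $G$ is connected, these two functions are equal. Thus the components of $T$ are $(\fg,K)$-homomorphisms, and $Tv(1)=\lambda(v)$.
\end{proof}

\section{Some local homology.}

We return to $V\in\mathcal H(\cO)$, and in this section we take $\psi=\psi_f$. Let $X_1,\dots,X_d$ be a basis of $\fn$ and let $\mathfrak r$ be a complement to $\fl^f$ in $\fl$. Let $\Delta\in S(\fn)$ be the determinant of the bracket $\mathfrak r\times\fn\to\fn$. Then $\Delta(\psi)\neq0$. Set $\mathcal R=S(\fn)[\Delta^{-1}]$, and let $U_\Delta=\mathcal R\otimes U(\fl)$ be the corresponding localization of $U(\fp)$.

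There are unique $\partial_j\in\mathcal R\otimes\mathfrak r$ with $[\partial_j,X_i]=\delta_{ij}$. For $A\in\fl^f$ the element
\begin{equation}\label{eq:w}
w_A=A-\sum_j[A,X_j]\partial_j
\end{equation}
commutes with $\fn$. Let $w_i$ be the elements obtained from a basis of $\fl^f$. Together with the $\partial_j$ they form an $\mathcal R$-basis of $\mathcal R\otimes\fl$. So $U_\Delta=\bigoplus_\alpha\partial^\alpha\cB$, where $\cB=\bigoplus_\beta\mathcal Rw^\beta$ is the centralizer of $\fn$. Let $I_\Delta$ be the localization of $I=\Ann V\cap U(\fp)$.

\begin{lemma}\label{lem:B}
$\cB/(\cB\cap I_\Delta)$ is a finitely generated $\mathcal R$-module.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\fn^*\times\fl^*$ be the zero set of $\gr I$. Since $U(\fp)/I$ embeds in $U(\fg)/\Ann V$, we have $\dim\Sigma\leq2d$. The set $\Sigma$ is invariant under $L_\C N_\C$ and under scalars. Using $h$, we see that it is invariant under scalars in the second factor alone.

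So the fiber of $\Sigma$ over $\psi$ is a cone. It has dimension at most $d$, since $L_\C\psi$ is open. Also $N_\C$ acts on it by all translations from the $d$-dimensional space $(\fl^f)^\perp$. Hence the fiber is contained in $(\fl^f)^\perp$. The same applies over each point of the open orbit. Thus the symbols of the $w_i$ vanish on the part of $\Sigma$ where $\Delta\neq0$.

Filter $U_\Delta$ by the degree in $\fl$. Since $I$ is graded by $\ad h$, the associated graded ideal of $I_\Delta$ is $(\gr I)[\Delta^{-1}]$. So there is $k$ such that for $|\beta|=k$ the ideal $I_\Delta$ contains an element $w^\beta+(\text{terms of lower degree})$. Write this element as $\sum\partial^\alpha b_\alpha$. Applying the $\ad X_i$ and using descending induction on $|\alpha|$, we find that every $b_\alpha$ is in $I_\Delta$. But $b_0-w^\beta\in\sum_{|\beta'|<k}\mathcal Rw^{\beta'}$. So the $w^{\beta'}$ with $|\beta'|<k$ generate the quotient.
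\end{proof}

Fix $z=\exp(\ad u)f\in Z$. Let $Y$ be its $K_\C$-orbit, let $M_z$ be its stabilizer in $M$, and put $\nu=\dim Mz$. The group $M_z$ is reductive, since the orbit is closed.

Let $\widehat\bU$ and $\widehat\bV=\widehat\bV_z$ be the completions with respect to the inverse image in $\bU$ of the maximal ideal of $z$. This ideal is generated by $\hbar$ and by elements which are central modulo $\hbar$. It therefore has the Artin--Rees property ([MR], 4.2.7), and completion is exact on finitely generated modules. In particular, $\hbar$ is injective on $\widehat\bV$, and $\widehat\bV/\hbar\widehat\bV$ is the completion of $\gr V$ at $z$. The actions of $\fm$ and $M_z$ on $\bV$ extend by continuity to $\widehat\bV$.

The space $\widehat\bV$ is an inverse limit of finite dimensional spaces, and $\hbar$ acts topologically nilpotently. Continuous linear maps between such spaces have closed image. So Nakayama's lemma in the following form applies to the homology groups below: if $A/\hbar A$ is zero (respectively finite dimensional) then $A$ is zero (respectively finitely generated over $\C[[\hbar]]$).

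Set $x_j=\hbar X_j-\psi(X_j)$ and $\KK=\C((\hbar))$. Let $H_i(x;\widehat\bV)$ be the homology of the Koszul complex $\bigwedge\fn\otimes\widehat\bV$ of these commuting operators.

\begin{proposition}\label{prop:local}
$H_i(x;\widehat\bV)[\hbar^{-1}]$ is zero if $i\neq\nu$. If $i=\nu$ then it has dimension $m_Y(V)$ over $\KK$.
\end{proposition}

\begin{proof}
Choose the basis so that $X_1,\dots,X_\nu$ span $[\fm,u]$, and choose $A_i\in\fm$ with $[A_i,u]=X_i$ for $i\leq\nu$.

Let $X\in\fn$ act by $\hbar X$ and $A\in\fl$ by $A$. Since $\Delta(\psi)\neq0$, this extends to a homomorphism $\rho:U_\Delta\to\widehat\bU[\hbar^{-1}]$. As $I$ is graded, $\rho(I_\Delta)$ annihilates $\widehat\bV$. Set $p_j=\hbar\rho(\partial_j)\in\widehat\bU$, so that $[p_j,x_i]=\hbar\delta_{ij}$.

We use a bar for reduction modulo $\hbar$. For $A\in\fl$ and $u'\in\fn$ we have $(A,[u',f])=\psi([A,u'])$. So the value of $\bar p_j$ at $\exp(\ad u')f$ is the $j$-th coordinate of $u'$. Hence the $\pi_j=\bar p_j-\bar p_j(z)$, $j\leq\nu$, are local coordinates on $Z$ at $z$.

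Now $[A_i,X_j]\in\ker\psi$, so $\rho([A_i,X_j])$ is a linear combination of the $x_k$. Thus (\ref{eq:w}) gives
\begin{equation}\label{eq:key}
\sum_{k=1}^dx_ka_{ki}=\hbar\bigl(A_i-\rho(w_{A_i})\bigr),\qquad i\leq\nu,
\end{equation}
where the $a_{ki}$ are linear combinations of the $p_j$. The value $\bar a_{ki}(z)$ is the $k$-th coordinate of $[A_i,u]$, which is $\delta_{ki}$.

We first dispose of $x_{\nu+1},\dots,x_d$. The reduction of $\hbar A_i$ vanishes on $\fs$. The reduction of $\hbar\rho(w_{A_i})$ vanishes on $\cO$ near $z$, by Lemma \ref{lem:slice}, because $[\fn,y]$ is orthogonal to $\fl^y$. So by (\ref{eq:key}), in the completed local ring of $Y$ the functions $\bar x_1,\dots,\bar x_\nu$ lie in the ideal generated by $\bar x_{\nu+1},\dots,\bar x_d$. By Lemmas \ref{lem:slice} and \ref{lem:Z}, all the $\bar x_k$ together generate the ideal of the smooth $\nu$-dimensional variety $Z$. Hence $\bar x_{\nu+1},\dots,\bar x_d$ is a regular sequence on $Y$ defining $Z$.

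We now use the filtration of $\gr V$ by vector bundles and Nakayama's lemma. They show that the Koszul complex of $x_{\nu+1},\dots,x_d$ on $\widehat\bV$ is a resolution of
\[
\bN=\widehat\bV\Big/\sum_{k>\nu}x_k\widehat\bV .
\]
They also show that $\hbar$ is injective on $\bN$, and that $\bN/\hbar\bN$ is free of rank $m=m_Y(V)$ over $\C[[\pi_1,\dots,\pi_\nu]]$. It remains to compute the homology of $x_1,\dots,x_\nu$ on $\bN[\hbar^{-1}]$.

The algebra $\rho(\cB)$ commutes with the $x_k$, so it acts on $\bN[\hbar^{-1}]$. Set $\bN'=\rho(\cB)\bN$. By Lemma \ref{lem:B}, $\bN'$ is a closed submodule of $\hbar^{-l}\bN$ for some $l$. We claim that
\[
x_j\bN'\subset\hbar\bN',\qquad j\leq\nu.
\]
Indeed, let $v\in\widehat\bV$. The matrix $(a_{ki})_{k,i\leq\nu}$ is invertible over $\widehat\bU$. So there are $v_i\in\widehat\bV$ with $\sum_ia_{ki}v_i=\delta_{kj}v$ for $k\leq\nu$. Apply (\ref{eq:key}) to $v_i$ and sum over $i$. Since $A_i\widehat\bV\subset\widehat\bV$, we get $x_j\bN\subset\hbar\bN'$. The claim follows because $x_j$ commutes with $\rho(\cB)$.

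For $i,j\leq\nu$ the operators $p_i$ and $\hbar^{-1}[p_i,p_j]$ lie in $\widehat\bU$ and commute with $x_{\nu+1},\dots,x_d$. So they preserve $\bN$. They also preserve $\bN'$, because $[\partial_i,\cB]\subset\cB$ and $[\partial_i,\partial_j]\in\cB$.

Put $\bN_k=\bN+\hbar^k\bN'$. The $p_i$ thus commute on $\bN_k/\hbar\bN_k$ and make it a $\C[[\pi]]$-module. It is finitely generated, since it has a finite filtration by closed subquotients of $\bN/\hbar\bN$. The inclusions
\[
\hbar\bN_{k+1}\subset\hbar\bN_k\subset\bN_{k+1}\subset\bN_k
\]
show that its rank is independent of $k$. Since $\bN_0=\bN'$ and $\bN_l=\bN$, the module $\bN'/\hbar\bN'$ has rank $m$.

By the claim, the operators $D_j=-\hbar^{-1}x_j$, $j\leq\nu$, preserve $\bN'$. They commute, and $[D_j,p_i]=\delta_{ij}$. So they define a flat connection on the finitely generated $\C[[\pi]]$-module $\bN'/\hbar\bN'$. Such a module is free with a horizontal basis. By the formal Poincar\'e lemma, its Koszul homology is $\C^m$ in degree $\nu$ and zero otherwise. By Nakayama's lemma, the Koszul homology of the $D_j$ on $\bN'$ is $\C[[\hbar]]^m$ in degree $\nu$ and zero otherwise. Inverting $\hbar$ completes the proof.
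\end{proof}

We set
\[
E_z(V)=H_\nu(x;\widehat\bV_z)[\hbar^{-1}]\otimes\textstyle\bigwedge^\nu(\fm/\fm_z)^*.
\]
The second factor is a character of $M_z$ which is trivial on the identity component, and we let $\fm$ act on it by zero. Then $E_z(V)$ is an $(\fm,M_z)$-module of dimension $m_Y(V)$ over $\KK$. It does not depend on $V_0$, since any two of the Rees modules contain each other after multiplication by a power of $\hbar$. We denote by $E_z(V)^\natural$ its largest quotient that is the restriction of an algebraic representation of $M$.

\section{The main theorem.}

We keep the assumptions of section \ref{sec:jordan}. Let $\mathcal Z$ be a set of representatives for the $M$-orbits in $Z$. Let $c_Y$ be the number of these orbits that are contained in $Y$. By Lemma \ref{lem:Z}, $c_Y\geq1$.

\begin{theorem}\label{thm:main}
Let $V\in\mathcal H(\cO)$ and let $\psi=\psi_{tf}$ with $t\neq0$.
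\begin{description}
\item[i)] There is an isomorphism of $M$-modules
\[
V_\psi\otimes\KK\cong\bigoplus_{z\in\mathcal Z}E_z(V)^\natural .
\]
\item[ii)] $Wh^G_\psi(V)=Wh_\psi(V)=(V_\psi)^*$.
\item[iii)] If $Mz$ is simply connected then $E_z(V)^\natural=E_z(V)$. In particular, if $J_\R$ has no simple ideal isomorphic to $Sym_r(\R)$ with $r\geq2$ then
\[
\dim Wh^G_\psi(V)=\sum_Yc_Y\,m_Y(V).
\]
\end{description}
\end{theorem}

Together with Lemma \ref{lem:nec} this gives

\begin{corollary}\label{cor:main}
Let $N$ be abelian, let $\psi$ be a generic unitary character and let $V$ be an irreducible $(\fg,K)$-module. Then $V$ embeds in $C^\infty(N\backslash G;\psi)$ with finite nonzero multiplicity if and only if the variety of $\Ann V$ is $\overline\cO$ and some $E_z(V)^\natural$ is nonzero. If $J_\R$ has no simple ideal isomorphic to $Sym_r(\R)$ with $r\geq2$ then the second condition follows from the first, and $Wh^G_\psi$ is exact on $\mathcal H(\cO)$.
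\end{corollary}

\begin{proof}[Proof (of theorem)]
By Proposition \ref{prop:rees} we may take $t=1$ in the proof of i). Fix an irreducible representation $\tau$ of $M$. Let $C=(\bigwedge\fn\otimes\bV)^\tau$, so that $H_0(C)=\bV_\psi^\tau$. Let $\widehat C$ be the total complex of
\[
\bigoplus_{z\in\mathcal Z}C^q\bigl(\fm,M_z;\Hom(\tau,\textstyle\bigwedge^i\fn\otimes\widehat\bV_z)\bigr).
\]
Here $C^q$ denotes relative Lie algebra cochains, and the displayed term has homological degree $i-q$. An $M$-homomorphism defines a cocycle with $q=0$. So there is a map of complexes $C\to\widehat C$.

We assert that this map is a quasi-isomorphism modulo $\hbar$. The Koszul homology modules of $\gr V$ are finitely generated $M$-equivariant $S(\fg)$-modules supported on $Z$. Completion at $z$ is exact, and so is passage to $M_z$-invariants. It is therefore enough to show that for every such module $\mathcal G$
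\[
\bigoplus_{z\in\mathcal Z}H^q\bigl(\fm,M_z;\Hom(\tau,\widehat{\mathcal G}_z)\bigr)=
\begin{cases}\mathcal G^\tau,&q=0,\\0,&q>0.\end{cases}
\]
Filtering by the powers of the ideal of $Z$, we may assume that $\mathcal G$ is the module of sections of a homogeneous bundle $M\times_{M_z}F$. Then $\widehat{\mathcal G}_z$ is the coinduced module $\Hom_{U(\fm_z)}(U(\fm),F)$. By Shapiro's lemma [KV], the cohomology is $\Hom_{M_z}(\tau,F)$ in degree $0$ and zero otherwise. By Frobenius reciprocity this space is $\mathcal G^\tau$. Both identifications are given by evaluation at $z$, so the assertion follows.

Neither complex has $\hbar$-torsion. So $C\to\widehat C$ is a quasi-isomorphism modulo every power of $\hbar$. We have also seen that the homology modulo $\hbar$ is finite dimensional. By Nakayama's lemma, $H_{-1}(\widehat C)=0$ and $H_0(\widehat C)$ is finitely generated over $\C[[\hbar]]$. Hence
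\begin{equation}\label{eq:comp}
\bV_\psi^\tau/\hbar^k\bV_\psi^\tau\cong H_0(\widehat C)/\hbar^kH_0(\widehat C),\qquad k\geq1.
\end{equation}

By Proposition \ref{prop:rees}, $\bV_\psi^\tau$ is the direct sum of a free module of rank $\dim V_\psi^\tau$ and an $\hbar$-power torsion module $T$. Since $T/\hbar T$ is finite dimensional, $T=T_0+\hbar T$ for a finite dimensional submodule $T_0$. So $\dim T/\hbar^kT\leq\dim T_0$ for all $k$. Comparing the growth in $k$ of the two sides of (\ref{eq:comp}), we get
\[
\dim V_\psi^\tau=\dim_\KK H_0(\widehat C)[\hbar^{-1}].
\]

By Proposition \ref{prop:local}, the contribution of $z$ to $H_0(\widehat C)[\hbar^{-1}]$ is
\[
H^\nu\bigl(\fm,M_z;\Hom(\tau,H_\nu(x;\widehat\bV_z)[\hbar^{-1}])\bigr),\qquad\nu=\dim\fm/\fm_z .
\]
This is cohomology in the top degree. By Poincar\'e duality [KV] it is the space of $(\fm,M_z)$-coinvariants of $\tau^*\otimes E_z(V)$. Therefore
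\[
\dim V_\psi^\tau=\sum_{z\in\mathcal Z}\dim_\KK\Hom_{\fm,M_z}(E_z(V),\tau\otimes\KK).
\]
The right hand side is the multiplicity of $\tau$ in $\bigoplus E_z(V)^\natural$. Since $V_\psi$ is a rational $M$-module, this proves i).

By i), $Wh_\psi(V)$ is finite dimensional. So ii) follows from Theorem \ref{thm:conv}.

We now prove iii). Assume that $M/M_z$ is simply connected. Let $M'$ be the derived group of $M$ and let $\widetilde M'$ be its simply connected cover. The space $M/M_z$ fibers over the torus $M/M'M_z$ with connected fibers, so this torus is trivial. Thus $\widetilde M'$ acts transitively on $M/M_z$, and the stabilizer of $z$ in $\widetilde M'$ is connected.

The action of $[\fm,\fm]$ on the finite dimensional space $E_z(V)$ integrates to $\widetilde M'$. So $\widetilde M'\rtimes M_z$ acts on $E_z(V)$. This group maps onto $M$, and the kernel is isomorphic to the connected stabilizer just mentioned. The Lie algebra of the kernel acts by zero, because the action of $M_z$ differentiates to that of $\fm_z$. So the action descends to $M$. The formula now follows from Lemma \ref{lem:Z} and Proposition \ref{prop:local}.
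\end{proof}

\section{Whittaker models for groups of tube type.}

Let $G$ be simple, let $G/K$ be a tube domain of rank $r$, and let $P$ be the Siegel parabolic subgroup. There are commuting triples $e_j,h_j,f_j$, $1\leq j\leq r$, with $\theta e_j=-f_j$ and $h=\sum h_j$, such that the $e_j$ form a Jordan frame of the Euclidean Jordan algebra $\fn_\R$. A generic unitary character is conjugate to $\psi_{if}$, where $f=\sum\epsilon_jf_j$ and $\epsilon_j=\pm1$. It has signature $(p,q)$ if $p$ of the signs are positive and $q$ are negative.

The $K_\C$-orbits in $\cO\cap\fs$ are $Y_0,\dots,Y_r$. The orbit $Y_k$ contains the elements $\sum a_j(e_j+f_j\pm ih_j)$ with all $a_j\neq0$ and exactly $k$ plus signs.

\begin{proposition}
Assume that $G$ is locally isomorphic to $SU(r,r)$, $SO^*(4r)$, $SO(n,2)$ with $n\geq4$, or the Hermitian form of $E_7$. If $\psi$ has signature $(p,q)$ and $V\in\mathcal H(\cO)$ then
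\[
\dim Wh^G_\psi(V)=\sum_{k=0}^r\bigl(1+\min(k,r-k,p,q)\bigr)\,m_{Y_k}(V).
\]
\end{proposition}

\begin{proof}
The involution $\sigma$ acts on $\fn$ by $(-1)^{\ad h_-}$, where $h_-$ is the sum of the $h_j$ with $\epsilon_j=-1$. So $J_\R$ is isomorphic to the sum of two Peirce subalgebras of $\fn_\R$, of ranks $p$ and $q$. For the groups listed, neither is an algebra of real symmetric matrices of size at least $2$.

The $M$-orbits in $Z$ are represented by the points $\sum(\epsilon_j(e_j+f_j)+i\eta_jh_j)$ with $\eta_j=\pm1$. They are classified by the numbers $a\leq p$ and $b\leq q$ of indices with $\epsilon_j\eta_j=1$ in the two blocks. Such a point lies in $Y_{a+b}$. The number of pairs with $a+b=k$ is $1+\min(k,r-k,p,q)$. Now apply Theorem \ref{thm:main}.
\end{proof}

We finish by showing that the symplectic groups must be excluded. Let $G$ be the metaplectic cover of the real symplectic group of rank $r\geq2$. Write $r=a+b$ with $a,b\geq1$, and set $K'=O(a)\times O(b)$. We use the Schr\"odinger model of the oscillator representation for the pair $(O(a,b),G)$. Its Harish-Chandra module is $\mathcal P=\C[M_r]\gamma$, where $M_r$ is the space of $r\times r$ matrices and $\gamma(X)=e^{-\frac12\operatorname{tr}X^TX}$. The group $O(a,b)$ acts through left multiplication on $M_r$. The Lie algebra $\fn$ acts by multiples of the entries of $X^TI_{a,b}X$.

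If $\eta$ is one of the four characters of $O(a,b)$ that are trivial on the identity component, let $\Theta(\eta)$ be the space of $(\mathfrak o(a,b),K')$-coinvariants of $\mathcal P\otimes\eta$. The pair is in the stable range. So $\Theta(\eta)$ is irreducible and unitarizable, and its associated cycle is the lift of the zero orbit with multiplicity one ([Li], [LM]). This lift is one of the $Y_k$ and does not depend on $\eta$. In particular, the variety of $\Ann\Theta(\eta)$ is $\overline\cO$. If $r$ is even then these representations factor through the symplectic group.

\begin{proposition}
Let $\psi$ be a definite character. Then $Wh^G_\psi(\Theta(\eta))$ is one dimensional if $\eta$ is $1$ or $\det$, and it is zero for the other two characters.
\end{proposition}

\begin{proof}
We may assume that $\psi$ corresponds to a scalar matrix. By Theorem \ref{thm:main} it is then enough to compute $\Theta(\eta)_\psi$. We have $\mathcal P_\psi=\C[\mathcal X]\gamma$, where
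\[
\mathcal X=\{X\in M_r(\C)\mid X^TI_{a,b}X=t\,1_r\}
\]
for some $t\neq0$. This scheme is a principal homogeneous space for the complexification, $O(r,\C)$, of $O(a,b)$.

The function $\gamma$ is $K'$-invariant. If $A\in\mathfrak o(a,b)$ then $A\gamma=\operatorname{tr}(AXX^T)\gamma$. On $\mathcal X$ we have $XX^T=tI_{a,b}$, and $\operatorname{tr}(AI_{a,b})=0$. So as an $(\mathfrak o(a,b),K')$-module, $\mathcal P_\psi$ is the regular representation $\C[O(r,\C)]$. Its space of coinvariants under the Lie algebra is $1\oplus\det$. The four characters have distinct restrictions to $K'$, and the result follows.
\end{proof}

Thus for these groups the associated cycle does not determine whether a global Whittaker model exists, and the second condition in Corollary \ref{cor:main} cannot be omitted.

\medskip
\begin{center}
{\Large References}
\end{center}
\medskip

\noindent\lbrack BG] J. Brundan, S. Goodwin, Good grading polytopes, Proc. London Math. Soc. 94 (2007), 155-180.

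\noindent\lbrack FK] J. Faraut, A. Kor\'anyi, Analysis on Symmetric Cones, Oxford University Press, 1994.

\noindent\lbrack GG] W. L. Gan, V. Ginzburg, Quantization of Slodowy slices, Int. Math. Res. Not. (2002), 243-255.

\noindent\lbrack GW] R. Gomez, N. R. Wallach, Bessel models for general admissible induced representations: the compact stabilizer case, arXiv:1011.6621.

\noindent\lbrack GoW] R. Goodman, N. R. Wallach, Whittaker vectors and conical vectors, J. Funct. Anal. 39 (1980), 199-279.

\noindent\lbrack GS1] D. Gourevitch, S. Sahi, Degenerate Whittaker functionals for real reductive groups, Amer. J. Math. 137 (2015), 439-472.

\noindent\lbrack GS2] D. Gourevitch, S. Sahi, Generalized and degenerate Whittaker quotients and Fourier coefficients, arXiv:1808.00890.

\noindent\lbrack GuS] S. Gunningham, P. Safronov, Deformation quantization and perverse sheaves, arXiv:2312.07595.

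\noindent\lbrack H] K. Hiroe, Generalized Whittaker functions for degenerate principal series of $GL(4,\R)$, Publ. RIMS 48 (2012), 749-797.

\noindent\lbrack J] A. Joseph, On the associated variety of a primitive ideal, J. Algebra 93 (1985), 509-523.

\noindent\lbrack Kl] S. L. Kleiman, The transversality of a general translate, Compositio Math. 28 (1974), 287-297.

\noindent\lbrack KV] A. W. Knapp, D. A. Vogan, Cohomological Induction and Unitary Representations, Princeton University Press, 1995.

\noindent\lbrack Ko] B. Kostant, On Whittaker vectors and representation theory, Invent. Math. 48 (1978), 101-184.

\noindent\lbrack KR] B. Kostant, S. Rallis, Orbits and representations associated with symmetric spaces, Amer. J. Math. 93 (1971), 753-809.

\noindent\lbrack KL] G. R. Krause, T. H. Lenagan, Growth of Algebras and Gelfand--Kirillov Dimension, revised edition, Amer. Math. Soc., 2000.

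\noindent\lbrack Li] J.-S. Li, Singular unitary representations of classical groups, Invent. Math. 97 (1989), 237-255.

\noindent\lbrack LM] H. Y. Loke, J.-J. Ma, Invariants and $K$-spectrums of local theta lifts, Compositio Math. 151 (2015), 179-206.

\noindent\lbrack Lo] I. Losev, Finite-dimensional representations of $W$-algebras, Duke Math. J. 159 (2011), 99-143.

\noindent\lbrack Lu] G. Lusztig, Intersection cohomology complexes on a reductive group, Invent. Math. 75 (1984), 205-272.

\noindent\lbrack Ly] T. E. Lynch, Generalized Whittaker vectors and representation theory, Thesis, M.I.T., 1979.

\noindent\lbrack M1] H. Matumoto, Whittaker vectors and associated varieties, Invent. Math. 89 (1987), 219-224.

\noindent\lbrack M2] H. Matumoto, Whittaker vectors and the Goodman--Wallach operators, Acta Math. 161 (1988), 183-241.

\noindent\lbrack M3] H. Matumoto, $C^{-\infty}$-Whittaker vectors for complex semisimple Lie groups, wave front sets, and Goldie rank polynomial representations, Ann. Sci. \'Ecole Norm. Sup. 23 (1990), 311-367.

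\noindent\lbrack MR] J. C. McConnell, J. C. Robson, Noncommutative Noetherian Rings, revised edition, Amer. Math. Soc., 2001.

\noindent\lbrack Mi] T. Miyazaki, The generalized Whittaker functions for $Sp(2,\R)$ and the gamma factor of the Andrianov $L$-function, J. Math. Sci. Univ. Tokyo 7 (2000), 241-295.

\noindent\lbrack Mo] G. D. Mostow, Some new decomposition theorems for semi-simple groups, Mem. Amer. Math. Soc. 14 (1955), 31-54; Self-adjoint groups, Ann. of Math. 62 (1955), 44-55.

\noindent\lbrack Se] J. Sekiguchi, Remarks on real nilpotent orbits of a symmetric pair, J. Math. Soc. Japan 39 (1987), 127-138.

\noindent\lbrack V] D. A. Vogan, Associated varieties and unipotent representations, in Harmonic Analysis on Reductive Groups, Progr. Math. 101, Birkh\"auser, 1991, 315-388.

\noindent\lbrack Y] H. Yamashita, Cayley transform and generalized Whittaker models for irreducible highest weight modules, Ast\'erisque 273 (2001), 81-137.

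\end{document}
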